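\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Three Axioms for Finite-Dimensional Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard model of categorical quantum mechanics is the dagger category of finite-dimensional Hilbert spaces and linear maps. Intrinsic axioms are known for its infinite-dimensional counterpart and for its subcategory of contractions. In both cases the real numbers come from infinite colimits, and we show that no such colimit axiom can work in the standard model itself.

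We characterize this category, over the real numbers, the complex numbers or the quaternions, by three axioms. Certain finite dagger limits exist; any two nonzero objects are joined by a nonzero morphism; and a unitary representation of a group that extends to every stage of a directed system of groups extends to the colimit. No tensor product, simple object, generator, order, topology or finiteness of objects is assumed. The third axiom also identifies the scalars of a dagger compact category with finite dagger limits and simple unit, which leads to axioms for the representation categories of compact supergroups.
\end{abstract}

\section{Introduction}

\subsection{Why finite dimension needs new axioms}

Most of categorical quantum mechanics is interpreted in finite-dimensional Hilbert spaces and linear maps~\cite{AC,Sel}. One would like to recognize this dagger category by properties of composition and the dagger alone. Its linear algebra is easy to axiomatize, but linear algebra works equally well over the algebraic numbers. The difficulty is to say, without speaking of scalars, that the scalars form a continuum.

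Our answer is to use a consequence of the compactness of unitary groups that can be stated without topology. Write $U(X)$ for the group of unitaries $X\to X$ in a dagger category $\cat{C}$. A \emph{unitary representation} of a group $G$ is a homomorphism $G\to U(X)$, or equivalently a dagger functor $G\to\cat{C}$. Consider the following axioms.

\begin{description}
\item[(L)] $\cat{C}$ has a zero object, binary dagger products and dagger kernels, and every diagonal $X\to X\oplus X$ is a kernel.
\item[(N)] There is a nonzero object, and between any two nonzero objects there is a nonzero morphism.
\item[(C)] Let $(G_i)$ be a small directed system of groups with compatible homomorphisms $H\to G_i$. A unitary representation of $H$ that factors through each $G_i$ also factors through $\operatorname{colim}G_i$.
\end{description}

In (C) the given factorizations need not be compatible with one another. For $\K\in\{\R,\C,\HH\}$, let $\cat{FHilb}_\K$ be the dagger category of finite-dimensional Hilbert spaces over $\K$ and all linear maps.

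\begin{theorem}\label{thm:main}
A locally small dagger category satisfies \textup{(L)}, \textup{(N)} and \textup{(C)} if and only if it is dagger equivalent to $\cat{FHilb}_\R$, $\cat{FHilb}_\C$ or $\cat{FHilb}_\HH$.
\end{theorem}

\subsection{Historical background}

Vicary~\cite{Vic} and Heunen~\cite{Heu} showed that finite dagger limits and a simple monoidal unit force the scalars to embed in an involutive field. Further hypotheses on the scalars were needed to reach $\C$. Heunen and Kornell~\cite{HK} gave the first purely categorical characterization of the category of \emph{all} Hilbert spaces. There are now versions for contractions~\cite{HKS} and versions without a tensor product~\cite{LT,PV}. The arguments of \cite{HK,LT} start from a simple generator, build an infinite orthonormal sequence by a directed colimit, and apply Sol\`er's theorem~\cite{Sol}. They therefore do not apply in finite dimension.

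The closest earlier result is due to Di Meglio and Heunen~\cite{DH}, who characterize finite-dimensional Hilbert spaces and linear \emph{contractions}. They assume two monoidal structures, a simple separating unit, dagger finiteness of every object, and colimits of bounded sequential diagrams. Contractions are definable in $\cat{FHilb}$, so one could describe $\cat{FHilb}$ indirectly by imposing their axioms on this subcategory. Theorem~\ref{thm:main} needs no such subcategory and covers the quaternions. Moreover, the simple generator and the finiteness of objects are conclusions rather than hypotheses.

Several of our ingredients are known. Axiom (L) is Di Meglio's definition of a pre-Hilbert $*$-category~\cite{DM}, and Lemma~\ref{lem:basic} belongs to that theory. Axiom (C) is a categorical form of equational compactness in the sense of Mycielski~\cite{Myc}. Using more unknowns than a structure has elements is a standard device in that subject. Topological compactness was already used by Zierler~\cite{Zie} to identify the scalars of a quantum logic. Finally, the arithmetic of corners of unitaries in Lemma~\ref{lem:corners} is familiar from block encodings in quantum algorithms~\cite{GSLW}.

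\subsection{Outline and results}

Section~\ref{sec:background} recalls the consequences of (L). Section~\ref{sec:compact} contains the main step: compactness for equations in the unitary \emph{groups} implies compactness for bounded solutions of equations in the endomorphism \emph{rings}. Section~\ref{sec:calculus} turns this into a continuous functional calculus. Section~\ref{sec:simple} shows that simple objects exist, have endomorphism ring $\R$, $\C$ or $\HH$, and occur with finite multiplicity. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and a monoidal variant. Section~\ref{sec:sharp} shows that (C) cannot be replaced by limit axioms, nor restricted to systems of bounded size.

\subsection{Prerequisites and notation}

All categories are locally small. Besides the Stone--Weierstrass and Tychonoff theorems, the proof of Theorem~\ref{thm:main} uses three classical facts.
\begin{itemize}
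\item A nonnegative rational number is a sum of four rational squares (Lagrange).
\item A polynomial in $\Q[T]$ that is nonnegative on $\R$ is a sum of five squares in $\Q[T]$ (Pourchet~\cite{Pou}).
\item An algebraic division algebra over $\R$ is isomorphic to $\R$, $\C$ or $\HH$ (Frobenius, see~\cite[13.12]{Lam}).
\end{itemize}
We write $1$ for identity morphisms, $X^n$ for the $n$-fold dagger product of $X$, and $(x,y)$ for the morphism into a product with components $x$ and $y$.

\section{Background}\label{sec:background}

\begin{definition}
A \emph{dagger} on a category assigns to each $f\colon X\to Y$ a morphism $f^\dag\colon Y\to X$, such that $1^\dag=1$, $(gf)^\dag=f^\dag g^\dag$ and $f^{\dag\dag}=f$.
\begin{itemize}
\item A morphism $f$ is an \emph{isometry} if $f^\dag f=1$, is \emph{unitary} if also $ff^\dag=1$, and is \emph{self-adjoint} if $f=f^\dag$.
\item A \emph{dagger kernel} is a kernel that is an isometry.
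\item A \emph{dagger product} is a product whose projections satisfy $p_ip_i^\dag=1$, and $p_ip_j^\dag=0$ for $i\neq j$.
\item An object is \emph{simple} if it is nonzero and every isometry into it from a nonzero object is unitary.
\item A \emph{dagger equivalence} is a full and faithful functor that preserves the dagger and is surjective on objects up to unitary isomorphism.
\end{itemize}
\end{definition}

Dagger products are biproducts. Under (L) we may therefore add parallel morphisms and write morphisms between products as matrices, on which the dagger acts by conjugate transposition.

\begin{lemma}\label{lem:basic}
Assume \textup{(L)}.
\begin{enumerate}[(i)]
\item If $x^\dag x=0$ then $x=0$.
\item Every morphism has an additive inverse.
\item Every morphism of the form $1+x^\dag x$ is invertible. In particular, all hom-sets are vector spaces over $\Q$.
\item If $k\colon K\to X$ is an isometry and $l\colon L\to X$ is a dagger kernel of $k^\dag$, then $kk^\dag+ll^\dag=1$. Thus $X$ is a dagger product of $K$ and $L$.
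\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k$ be a dagger kernel of $x^\dag$. Then $x=ky$ for some $y$, and $y=k^\dag x=(x^\dag k)^\dag=0$.

(ii) Let $\Delta$ be the diagonal of $X$, and let $k=(a,b)$ be a dagger kernel of $\Delta^\dag$. Then $a+b=0$ and $a^\dag a+b^\dag b=1$. Moreover,
\[a^\dag a=a^\dag a+(a+b)^\dag b=a^\dag(a+b)+b^\dag b=b^\dag b.\]
Put $n=1+ab^\dag+ab^\dag$. Then $a^\dag n=a^\dag+b^\dag=0$, so $k^\dag(n,0)=0$. Now $\Delta$ is a kernel, so it is a kernel of its cokernel $k^\dag$. Hence $(n,0)$ factors through $\Delta$, which means that $n=0$. So $1_X$ has an additive inverse.

(iii) For $x\colon X\to Y$, the morphism $(1,x)$ is a kernel of the row $\begin{pmatrix}x&-1\end{pmatrix}$. It therefore equals $k\varphi$, with $k$ a dagger kernel and $\varphi$ invertible. Thus $1+x^\dag x=\varphi^\dag\varphi$ is invertible. Taking $x=(1,\dots,1)$ inverts the positive integers.

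(iv) The morphism $1-kk^\dag$ factors through $l$, and $l^\dag k=0$. So $1-kk^\dag=ll^\dag(1-kk^\dag)=ll^\dag$.
\end{proof}

\section{Compactness}\label{sec:compact}

An \emph{equation} over a group $U$ is an equality between words in unknowns, their inverses, and constants from $U$. A \emph{system} is a set of equations of any cardinality. It is \emph{finitely solvable} if each of its finite subsets has a solution.

\begin{lemma}\label{lem:equations}
If \textup{(C)} holds, then every finitely solvable system over a group $U(X)$ has a solution. If every $U(X)$ admits a compact Hausdorff group topology, then \textup{(C)} holds.
\end{lemma}

\begin{proof}
Let $F$ be the free group on the unknowns and let $H=U(X)$. For a finite subsystem $i$, let $G_i$ be the quotient of $H*F$ by the equations in $i$. A solution of $i$ is a factorization of the identity representation of $H$ through $G_i$. A factorization through the colimit is a solution of the whole system.

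For the second claim, the factorizations of a given representation through $G_i$ form a nonempty closed subset of $U(X)^{G_i}$. The inverse limit of these compact Hausdorff spaces is nonempty, and its elements are factorizations through the colimit.
\end{proof}

Until the end of Section~\ref{sec:simple} we assume (L) and (C). Fix an object $X$ and put
\[A=\cat{C}(X,X),\qquad U_n=U(X^n).\]
So $U_n$ consists of the unitary $n$-by-$n$ matrices over the $\Q$-algebra $A$. We regard $U_n$ as a subgroup of $U_{n+1}$ via $u\mapsto u\oplus1$, and write $e_1,e_2,\dots$ for the standard basis columns.

\begin{definition}
The set of \emph{$k$-corners} is $B_k=\{u_{11}\mid u\in U_k\}\subseteq A$.
\end{definition}

The sets $B_k$ increase with $k$ and are closed under negation and the dagger. For Hilbert spaces and $k\geq2$, the $k$-corners are exactly the contractions. The aim of this section is the following result.

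\begin{theorem}\label{thm:transfer}
Fix $k\geq2$. Consider any set of equations over $A$ of the form
\[\pm x_1y_1\pm x_2y_2\pm x_3y_3\pm x_4y_4=0,\]
where each $x_i$ and $y_i$ is an unknown or an element of $B_k$. If every finite subset has a solution in $B_k$, then so does the whole set.
\end{theorem}

Since $0,1\in B_k$, this includes equations with fewer terms or with linear terms. The proof has two parts. The first expresses ring operations by group words.

\begin{lemma}\label{lem:corners}
\begin{enumerate}[(i)]
\item If $c^\dag c+a_1^\dag a_1+\dots+a_k^\dag a_k=1$ in $A$, then $c\in B_{k+2}$. In particular, $B_6$ contains $\Q\cap[-1,1]$.
\item For all $k$ and all signs $\epsilon_1,\dots,\epsilon_4$, there is a group word $P$ with constants in $U_{8k}$ such that
\[P(u_1,v_1,\dots,u_4,v_4)_{11}=\frac14\sum_{i=1}^4\epsilon_i\,(u_i)_{11}(v_i)_{11}\]
for all $u_i,v_i\in U_k$.
\end{enumerate}
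\end{lemma}

\begin{proof}
(i) The column $v=(c,a_1,\dots,a_k)$ satisfies $v^\dag v=1$. Hence the matrix
\[\begin{pmatrix}v&1-vv^\dag\\0&v^\dag\end{pmatrix}\]
of size $k+2$ is unitary, and its corner is $c$. For a rational $c\in[-1,1]$, write $1-c^2$ as a sum of four squares.

(ii) Let $\pi\in U_{2k}$ be a permutation matrix that fixes the index $1$ and carries $\{2,\dots,k\}$ to $\{k+1,\dots,2k-1\}$. Then $w_i=u_i\pi v_i\pi^{-1}\in U_{2k}$ has corner $(u_i)_{11}(v_i)_{11}$. The block sum $w=w_1\oplus\dots\oplus w_4$ is a product of conjugates of the $w_i$ by permutation matrices. Using a Hadamard matrix of size four, choose rational orthogonal matrices $h$ and $h'$ with first columns
\[\frac12\sum_{i=1}^4e_{2k(i-1)+1}\qquad\text{and}\qquad\frac12\sum_{i=1}^4\epsilon_ie_{2k(i-1)+1}.\]
Then $P=h^{-1}wh'$ has the required corner.
\end{proof}

The second part expresses by group equations that a unitary fixes a vector. Commutation relations only detect this up to a scalar factor, and we remove that factor with a commutator.

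\begin{lemma}\label{lem:fixed}
Fix $m\geq1$. Consider any set of conditions $we_1=e_1$, where each $w$ is a word in unknowns $u_\alpha$ and constants from $U_m$. If every finite subset has a solution in $U_m$, then so does the whole set.
\end{lemma}

\begin{proof}
We construct a system over $U_n$, where $n=2m+1$, with one unknown $h_\alpha$ for each $u_\alpha$. First require that $h_\alpha$ commutes with $1_m\oplus d$ for every signed permutation matrix $d$ of size $m+1$. As $2$ is invertible in $A$, this holds exactly when
\[h_\alpha=h'_\alpha\oplus z_\alpha1_{m+1}\qquad\text{for some }h'_\alpha\in U_m\text{ and }z_\alpha\in U_1.\]
Let $\sigma\in U_n$ exchange the first two blocks of size $m$. For such $h_\alpha$ we have
\[h_\alpha\sigma h_\alpha^{-1}\sigma=u_\alpha\oplus u_\alpha^\dag\oplus1,\qquad\text{where }u_\alpha=h'_\alpha z_\alpha^\dag.\]
Every $u_\alpha\in U_m$ arises in this way, from $h_\alpha=u_\alpha\oplus1_{m+1}$.

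Given a word $w$, obtain $\hat w$ by replacing each unknown $u_\alpha$ by this commutator, and each constant $c$ by $c\oplus1_{m+1}$. The value of $\hat w$ has the form $w\oplus w'\oplus1$, so it fixes $e_n$. Let $\tau$ be the transposition of the indices $1$ and $n$. If $\hat w$ commutes with $\tau$, then $\hat we_1=\tau\hat we_n=e_1$. Conversely, a unitary that fixes $e_1$ and $e_n$ commutes with $\tau$. So the equation $\hat w\tau=\tau\hat w$ holds exactly when $we_1=e_1$.

Add this equation for every given $w$. The resulting system is finitely solvable, so it has a solution by Lemma~\ref{lem:equations}. The corresponding $u_\alpha$ satisfy all the conditions.
\end{proof}

Multiplying by permutation matrices, we may also use conditions $we_i=e_j$ in Lemma~\ref{lem:fixed}.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Put $m=8k+1$. We claim that $w\in U_{8k}$ satisfies $w_{11}=0$ if and only if there is $g\in U_m$ with
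\begin{equation}\label{eq:zero}
ge_1=e_1\qquad\text{and}\qquad gwe_1=e_m.
\end{equation}
Given such a $g$, we have $w_{11}=(ge_1)^\dag(gwe_1)=0$. Conversely, if $w_{11}=0$ then $e_1$, $we_1$ and $e_m$ are orthonormal. The column $b=we_1-e_m$ satisfies $b^\dag b=2$, so $g=1-bb^\dag$ is unitary, and it satisfies~\eqref{eq:zero}.

Replace each unknown $x$ by an unknown $u_x\in U_m$, subject to $u_xe_j=e_j$ for $k<j\leq m$. These conditions say that $u_x\in U_k$. Replace each constant by a fixed element of $U_k$ with that corner. For each equation, let $w$ be the corresponding word from Lemma~\ref{lem:corners}(ii), and impose~\eqref{eq:zero} with a new unknown $g$. These conditions are finitely solvable. By Lemma~\ref{lem:fixed} they have a solution, and the corners $(u_x)_{11}\in B_k$ solve the original equations.
\end{proof}

\section{Functional calculus}\label{sec:calculus}

We use Theorem~\ref{thm:transfer} twice in this section. A very large system excludes infinitesimals, and a countable system produces limits.

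\begin{lemma}\label{lem:infinitesimal}
Let $a\in A$. If there is $k$ such that $na\in B_k$ for all positive integers $n$, then $a=0$.
\end{lemma}

\begin{proof}
We may assume $k\geq6$. Let $\Lambda$ be a set of larger cardinality than $A$, and consider the equations
\[x_\alpha y_{\alpha\beta}-x_\beta y_{\alpha\beta}-a=0\qquad(\alpha,\beta\in\Lambda,\ \alpha\neq\beta).\]
Those involving only the indices $\alpha_1,\dots,\alpha_n$ are solved in $B_k$ by $x_{\alpha_i}=ia$ and $y_{\alpha_i\alpha_j}=1/(i-j)$. By Theorem~\ref{thm:transfer} all of them can be solved at once. Two of the $x_\alpha$ must then coincide, so $a=0$.
\end{proof}

\begin{definition}
An element of $A$ is \emph{bounded} if it lies in $qB_k$ for some $k$ and some positive rational $q$. A sequence $(a_j)$ is \emph{null} if there are a single $k$ and positive rationals $\delta_j\to0$ such that $a_j\in\delta_jB_k$ for all $j$.
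\end{definition}

\begin{lemma}\label{lem:null}
Null sequences are closed under sums, negatives, daggers and products, and under multiplication on either side by a bounded element. A constant null sequence is zero.
\end{lemma}

\begin{proof}
Let $k\geq6$, and let $\delta,\delta'$ be positive rationals. Lemma~\ref{lem:corners} gives
\[\delta B_k+\delta'B_k\subseteq4\max(\delta,\delta')B_{8k}\qquad\text{and}\qquad\delta B_k\cdot\delta'B_k\subseteq4\delta\delta'B_{8k},\]
which proves the first claim. Suppose $a=\delta_jx_j$ with $x_j\in B_k$ and $\delta_j\to0$. Given $n$, choose $j$ with $4n\delta_j\leq1$. Then $na=\frac14(4n\delta_j)x_j\in B_{8k}$. So $a=0$ by Lemma~\ref{lem:infinitesimal}.
\end{proof}

Let $S=\R\cup\{\infty\}$ be the one-point compactification of $\R$. Let $C(S)$ be the ring of continuous real functions on $S$, with the supremum norm. The rational functions
\[\mathcal{O}=\{p/q\mid p,q\in\Q[T],\ q>0\text{ on }\R,\ \deg p\leq\deg q\}\]
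form a $\Q$-subalgebra of $C(S)$. It is dense, because $1/(1+T^2)$ and $T/(1+T^2)$ separate points.

Let $t\in A$ be self-adjoint. If $q>0$ on $\R$, then $nq-1$ is nonnegative for some positive integer $n$, and so is a sum of squares in $\Q[T]$. Thus $q(t)$ is invertible by Lemma~\ref{lem:basic}(iii). Substitution therefore defines a ring homomorphism $\mathcal{O}\to A$, $\varphi\mapsto\varphi(t)$, with self-adjoint values.

\begin{theorem}\label{thm:calculus}
For self-adjoint $t\in A$, substitution extends to a ring homomorphism $C(S)\to A$, $f\mapsto f(t)$, with self-adjoint values and closed kernel. Whenever $\varphi_j\to f$ with $\varphi_j\in\mathcal{O}$, the sequence $f(t)-\varphi_j(t)$ is null.
\end{theorem}

\begin{proof}
Let $\varphi=p/q\in\mathcal{O}$ satisfy $\norm\varphi\leq1$. By Pourchet's theorem, $q^2-p^2=p_1^2+\dots+p_5^2$ in $\Q[T]$. Applying Lemma~\ref{lem:corners}(i) to the self-adjoint elements $p_i(t)q(t)^{-1}$ gives
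\begin{equation}\label{eq:seven}
\varphi(t)\in B_7\qquad\text{whenever }\varphi\in\mathcal{O}\text{ and }\norm\varphi\leq1.
\end{equation}
In particular, $(\varphi_j(t))$ is null whenever $\norm{\varphi_j}\to0$.

Now let $f\in C(S)$ satisfy $\norm f\leq1/2$. For $j\geq1$ choose $\varphi_j\in\mathcal{O}$ with $\norm{f-\varphi_j}\leq2^{-j-1}$. Consider the equations
\[x-\varphi_j(t)-2^{-j}y_j=0\qquad(j\geq1),\]
whose constants lie in $B_7$. By~\eqref{eq:seven}, the first $n$ of them are solved in $B_7$ by $x=\varphi_n(t)$ and $y_j=2^j(\varphi_n-\varphi_j)(t)$. Theorem~\ref{thm:transfer} provides $x\in B_7$ such that $x-\varphi_j(t)$ is null. By Lemma~\ref{lem:null}, only one element of $A$ has this property, and it has the same property for every sequence in $\mathcal{O}$ converging to $f$. Call it $f(t)$.

Rational scaling extends the definition to all $f\in C(S)$. Each $f(t)$ is bounded, and
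\begin{equation}\label{eq:half}
f(t)\in B_7\qquad\text{whenever }\norm f\leq1/2.
\end{equation}
Constant sequences show that the new definition agrees with substitution on $\mathcal{O}$.

Additivity and self-adjointness follow from Lemma~\ref{lem:null} and uniqueness. For multiplicativity, let $\varphi_j\to f$ and $\psi_j\to g$, and put $a_j=f(t)-\varphi_j(t)$ and $b_j=g(t)-\psi_j(t)$. Then
\[f(t)g(t)-(\varphi_j\psi_j)(t)=a_jg(t)+f(t)b_j-a_jb_j\]
is null, so $f(t)g(t)=(fg)(t)$.

Finally, let $f$ lie in the closure of the kernel. For each $n$, choose $g$ in the kernel with $\norm{nf-g}\leq1/2$. Then $nf(t)\in B_7$ by~\eqref{eq:half}. Lemma~\ref{lem:infinitesimal} gives $f(t)=0$.
\end{proof}

Restricting to constant functions gives a ring homomorphism $\iota\colon\R\to A$. It does not depend on $t$, because $\iota(r)$ is determined by the nullity of $\iota(r)-q_j$ for rationals $q_j\to r$. Moreover, $\iota(r)$ commutes with every bounded $a$, since the constant sequence
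\[\iota(r)a-a\iota(r)=(\iota(r)-q_j)a-a(\iota(r)-q_j)\]
is null.

The object $X$ was arbitrary, so these results apply to every endomorphism ring in $\cat{C}$. They give the following weak form of polar decomposition.

\begin{corollary}\label{cor:common}
If there is a nonzero morphism $f\colon Y\to Z$, then some nonzero object admits isometries into both $Y$ and $Z$.
\end{corollary}

\begin{proof}
Put $t=f^\dag f$. Two applications of Lemma~\ref{lem:basic}(i) give $t^2\neq0$, so $T^2/(1+T^4)$ is not in the kernel of the functional calculus of $t$. This function vanishes at $0$ and $\infty$, and the kernel is closed. Hence $g(t)\neq0$ for some $g$ with compact support in $\R\setminus\{0\}$. Splitting $g$ in two, we may assume that $T$ has constant sign $\epsilon$ on the support of $g$.

Choose a continuous $h$, compactly supported in $\R$, that equals $|T|^{-1/2}$ on the support of $g$. Evaluating
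\[\frac{T}{1+T^2}\,h^2g=\frac{\epsilon}{1+T^2}\,g\]
at $t$ gives $t\,h(t)^2g(t)=\epsilon g(t)$. Also $h(t)$ commutes with $t$, since it commutes with $(1+t^2)^{-1}$ and $t(1+t^2)^{-1}$. So $u=f\,h(t)$ satisfies $u^\dag u\,g(t)=\epsilon g(t)$. As $1+u^\dag u$ is invertible, $\epsilon=1$.

Let $k\colon K\to Y$ be a dagger kernel of $1-u^\dag u$. Then $K$ is nonzero because $g(t)$ factors through it, and $uk\colon K\to Z$ is an isometry.
\end{proof}

\section{Simple objects}\label{sec:simple}

We first rule out continuous dimension. The exhaustion in the next proof is modelled on the halving of projections in Baer $*$-rings~\cite{Ber}. This is the only result of the section that uses (N).

\begin{proposition}\label{prop:exists}
If \textup{(N)} holds, then $\cat{C}$ has a simple object.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem:basic}(iv), every nonzero object is a dagger product of two nonzero objects, and hence of $n$ nonzero objects for any $n\geq1$. By (N) and repeated use of Corollary~\ref{cor:common}, some nonzero $Y$ has isometries into all $n$ factors. So every nonzero object receives an isometry from $Y^n$ for some nonzero $Y$.

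Fix a nonzero object $X$, an integer $r\geq1$, and $n=2^r$. By Zorn's lemma there is a maximal family of isometries $m_i\colon Y_i^n\to X$ with $Y_i$ nonzero and $m_i^\dag m_j=0$ for $i\neq j$. There is no size issue, because such families may be indexed by the distinct elements $p_i=m_im_i^\dag$ of $A=\cat{C}(X,X)$.

The family is jointly epic. Indeed, suppose $fm_i=0$ for all $i$. Let $k$ be a dagger kernel of $f$, and let $l$ be a dagger kernel of $k^\dag$. Every $m_i$ factors through $k$, so $l^\dag m_i=0$. By maximality the domain of $l$ is zero. Thus $k$ is unitary and $f=0$.

There are pairwise anticommuting symmetric signed permutation matrices $\gamma_1,\dots,\gamma_r$ of size $n$, namely
\[\gamma_a=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(a-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes\begin{pmatrix}1&0\\0&1\end{pmatrix}^{\otimes(r-a)}.\]
They act on each $Y_i^n$. For fixed $a$, consider the equations
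\[x\,p_i-m_i\gamma_am_i^\dag=0\qquad\text{for all }i.\]
Finitely many of them are solved by the sum of the corresponding $m_i\gamma_am_i^\dag$. Each of these sums, and each constant, is an element $c$ for which $c^\dag c$ is idempotent. Such elements lie in $B_3$, by Lemma~\ref{lem:corners}(i) with $a_1=1-c^\dag c$. So Theorem~\ref{thm:transfer} gives $x_a\in A$ with $x_am_i=m_i\gamma_a$ for all $i$.

Since the $m_i$ are jointly epic, $x_a^2=1$ and $x_ax_b=-x_bx_a$ for $a\neq b$. Also $m_j^\dag(x_a-x_a^\dag)m_i=0$ for all $i,j$, so $x_a$ is self-adjoint and hence unitary.

As $r$ was arbitrary, the system
\[g_\alpha g_\beta=(-1)g_\beta g_\alpha\qquad(\alpha,\beta\in\Lambda,\ \alpha\neq\beta)\]
over $U(X)$ is finitely solvable for every set $\Lambda$. By Lemma~\ref{lem:equations} it has a solution. The $g_\alpha$ are distinct, since $1\neq-1$ in $A$. This is impossible when $\Lambda$ is larger than $U(X)$.
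\end{proof}

\begin{proposition}\label{prop:scalars}
If $I$ is simple, then $\cat{C}(I,I)$ is isomorphic to $\R$, $\C$ or $\HH$, with the dagger corresponding to conjugation. For every nonzero $x\colon I\to Y$, the element $x^\dag x$ is a positive real number.
\end{proposition}

\begin{proof}
Put $A=\cat{C}(I,I)$. This nonzero ring has no zero divisors: if $ab=0$ and $b\neq0$, then the dagger kernel of $a$ has nonzero domain, so it is unitary and $a=0$.

We show that every self-adjoint $t\in A$ lies in $\iota(\R)$. The kernel $J$ of $f\mapsto f(t)$ is a closed prime ideal of $C(S)$. Its members have a common zero $s\in S$, as otherwise a finite sum of their squares would be invertible. If $f$ vanishes near $s$, choose $g$ with $g(s)\neq0$ and $fg=0$. Then $g\notin J$, so $f\in J$. Since $J$ is closed, it contains every function vanishing at $s$. Hence $f(t)=\iota(f(s))$ for all $f$. In particular, $(1+t^2)^{-1}$ and $t(1+t^2)^{-1}$ lie in the field $\iota(\R)$, and so does their quotient $t$.

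Let $x\colon I\to Y$ be nonzero, and write $x^\dag x=\iota(r)$. If $r\leq0$, then $y=(x,\iota(\sqrt{-r}))$ satisfies $y^\dag y=0$, contradicting Lemma~\ref{lem:basic}(i). So $r>0$.

For nonzero $a\in A$, both $a^\dag a$ and $aa^\dag$ are therefore invertible, and $A$ is a division ring. If $a^\dag a=\iota(r)$ and $n$ is a positive integer with $n^2\geq r$, then
\[(a/n)^\dag(a/n)+\iota\bigl(\sqrt{1-r/n^2}\,\bigr)^2=1.\]
So every element of $A$ is bounded, and $\iota(\R)$ is central. Every $a\in A$ satisfies
\[a^2-(a+a^\dag)a+a^\dag a=0,\]
whose coefficients are self-adjoint and hence real. By Frobenius' theorem, $A$ is $\R$, $\C$ or $\HH$. If $a$ is not real, the displayed polynomial is its minimal polynomial, so $a+a^\dag=a+\bar a$. Thus the dagger is conjugation.
\end{proof}

For simple $I$, write $\K=\cat{C}(I,I)$. Each $\cat{C}(I,X)$ is then a right vector space over $\K$, with positive definite inner product $\langle x,y\rangle=x^\dag y$.

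\begin{proposition}\label{prop:finite}
If $I$ is simple, then $\cat{C}(I,X)$ is finite-dimensional for every object $X$.
\end{proposition}

\begin{proof}
Otherwise the Gram--Schmidt process gives an infinite orthonormal sequence $x_1,x_2,\dots$. The reflections $s_i=1-2x_ix_i^\dag$ are distinct elements of $U(X)$. Every finitely supported permutation of the $x_i$ is induced by a unitary, since $1-(x_i-x_j)(x_i-x_j)^\dag$ induces the transposition of $x_i$ and $x_j$. So $s_i^{-1}s_j$ is conjugate to $c=s_1^{-1}s_2\neq1$ whenever $i\neq j$.

It follows that the system
\[g_\alpha^{-1}g_\beta=h_{\alpha\beta}\,c\,h_{\alpha\beta}^{-1}\qquad(\alpha,\beta\in\Lambda,\ \alpha\neq\beta)\]
is finitely solvable for every set $\Lambda$. By Lemma~\ref{lem:equations} it has a solution, in which the $g_\alpha$ are distinct. This is impossible when $\Lambda$ is larger than $U(X)$.
\end{proof}

\section{The characterization}\label{sec:main}

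\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\cat{FHilb}_\K$ satisfies (L) and (N). Its unitary groups are compact, so it satisfies (C) by Lemma~\ref{lem:equations}. All three axioms are invariant under dagger equivalence.

Conversely, assume the axioms. Proposition~\ref{prop:exists} gives a simple object $I$. By Propositions~\ref{prop:scalars} and~\ref{prop:finite}, $\cat{C}(I,-)$ is a functor $\cat{C}\to\cat{FHilb}_\K$ for some $\K\in\{\R,\C,\HH\}$. It preserves the dagger because $(fx)^\dag y=x^\dag(f^\dag y)$.

An orthonormal basis of $\cat{C}(I,X)$ assembles into an isometry $e\colon I^n\to X$. Let $l\colon L\to X$ be a dagger kernel of $e^\dag$. For any $y\colon I\to L$, the vector $ly$ is orthogonal to the basis, so $y=0$. By (N), the object $L$ is zero, and so $e$ is unitary.

Thus every object is unitarily isomorphic to some $I^n$. The functor sends $I^n$ to $\K^n$ with its standard inner product, and sends a matrix $I^n\to I^m$ to the same matrix. It is therefore a dagger equivalence.
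\end{proof}

When there is a tensor product with duals, we can drop (N) and still identify the category. A \emph{dagger compact category}~\cite{AC,Sel} is a symmetric monoidal category with duals and a compatible dagger. This use of the word ``compact'' is unrelated to (C).

\begin{theorem}\label{thm:monoidal}
Let $\cat{C}$ be a dagger compact category that satisfies \textup{(L)} and whose unit $I$ is simple. Then \textup{(C)} holds if and only if $\cat{C}(I,I)$ is $\R$ or $\C$, with conjugation as its dagger, and every hom-set is finite-dimensional over it. If \textup{(C)} and \textup{(N)} both hold, then the equivalence of Theorem~\ref{thm:main} is symmetric monoidal, with unitary structure maps.
\end{theorem}

\begin{proof}
The ring $\cat{C}(I,I)$ is commutative, and tensoring with an object is additive because it has an adjoint. Duality gives linear bijections
\[\cat{C}(X,Y)\to\cat{C}(I,Y\otimes X^*),\qquad f\mapsto(f\otimes1)\eta_X,\]
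where $\eta_X$ is the unit of the duality. So the forward implication follows from Propositions~\ref{prop:scalars} and~\ref{prop:finite}.

Conversely, $x^\dag x>0$ for every nonzero $x\colon I\to Z$, by the argument in Proposition~\ref{prop:scalars}. The bijection above makes $\cat{C}(X,X)$ a finite-dimensional Hilbert space in which every unitary has norm $\norm{\eta_X}$. So $U(X)$ is closed and bounded, and hence a compact group. Lemma~\ref{lem:equations} gives (C).

For the last claim, take the unit as the simple object in the proof of Theorem~\ref{thm:main}. The functor $\cat{C}(I,-)$ is lax symmetric monoidal, and its structure maps $\cat{C}(I,X)\otimes\cat{C}(I,Y)\to\cat{C}(I,X\otimes Y)$ preserve inner products. They are unitary by a dimension count, since $I^n\otimes I^m\cong I^{nm}$.
\end{proof}

The Doplicher--Roberts theorem~\cite{DR}, in the form given in the appendix of~\cite{HM}, concerns small symmetric tensor C*-categories with conjugates, direct sums, subobjects and scalars $\C$. It says that each is equivalent to the category of finite-dimensional unitary representations of a compact supergroup. Here a compact supergroup is a compact group with a central element of order at most two, which determines the parity.

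\begin{corollary}
A small dagger compact category is equivalent to the category of finite-dimensional complex unitary representations of a compact supergroup if and only if it satisfies \textup{(L)} and \textup{(C)}, its unit is simple, and some scalar is not self-adjoint.
\end{corollary}

\begin{proof}
Such representation categories have the stated properties, with (C) supplied by Theorem~\ref{thm:monoidal}. Conversely, that theorem shows that the scalars are $\C$. Each $\cat{C}(X,X)$ acts faithfully on the finite-dimensional Hilbert space $\cat{C}(I,X\otimes X^*)$, with the dagger acting as the adjoint. Together with the dagger products, this makes $\cat{C}$ a C*-category. A projection $p$ is split by the dagger kernel of $1-p$. So the Doplicher--Roberts theorem applies.
\end{proof}

\section{Necessity of the axioms}\label{sec:sharp}

\begin{example}
None of the three axioms follows from the other two.
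\begin{itemize}
\item Finite sets and relations satisfy (N) and (C), but not (L).
\item $\cat{FHilb}_\C\times\cat{FHilb}_\C$ satisfies (L) and (C), but not (N).
\item The category of all Hilbert spaces and bounded linear maps satisfies (L) and (N), but not (C).
\end{itemize}
\end{example}

For a field $F$ with involution, let $\cat{Mat}_F$ be the category of matrices over $F$, with conjugate transposition as its dagger.

\begin{example}
The size of the systems in Lemma~\ref{lem:equations} cannot be bounded in advance. Let $\kappa$ be an infinite cardinal and $F$ a $\kappa^+$-saturated real closed field. Then $\cat{Mat}_F$ satisfies (L) and (N). By saturation, every finitely solvable system of at most $\kappa$ equations over one of its unitary groups has a solution. But $F$ is not Archimedean, so $\cat{Mat}_F$ is not equivalent to any $\cat{FHilb}_\K$.
\end{example}

It remains to explain why limits cannot take the place of (C). We use the general notion of dagger limit due to Heunen and Karvonen~\cite{HKa,Kar}. Let $D\colon\cat{J}\to\cat{C}$ be a diagram and $\Omega$ a weakly initial set of objects of $\cat{J}$. A limit cone $(l_j)$ is a \emph{dagger limit} of $(D,\Omega)$ if $l_jl_j^\dag l_j=l_j$ for all $j\in\Omega$, and the morphisms $l_j^\dag l_j$ for $j\in\Omega$ commute.

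\begin{proposition}\label{prop:limits}
Let $\K$ be $\R$ or $\C$, and let $F$ be its subfield of algebraic numbers. If a small diagram in $\cat{Mat}_F$ has a limit in $\cat{Mat}_\K$, then some cone in $\cat{Mat}_F$ is a limit in both categories. The same holds for dagger limits.
\end{proposition}

\begin{proof}
For $E\in\{F,\K\}$, let $L_E\subseteq\prod_jE^{D(j)}$ be the space of compatible families. A cone with vertex $n$ is a limit in $\cat{Mat}_E$ exactly when the induced map $E^n\to L_E$ is bijective. So $L_\K$ is finite-dimensional, and its elements are determined by some finite set of coordinates.

Choose a basis $(r_\beta)$ of $\K$ over $F$, with coordinate functionals $\pi_\beta\colon\K\to F$. Applied entrywise, each $\pi_\beta$ maps $L_\K$ into $L_F$. On the chosen coordinates, any $v\in L_\K$ agrees with a finite sum $\sum_\beta r_\beta\pi_\beta(v)$, so it equals that sum. Thus $L_F$ spans $L_\K$. Vectors over $F$ that are independent over $F$ stay independent over $\K$. A basis of $L_F$ therefore gives a cone $(l_j)$ that is a limit in both categories.

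Every limit cone over $\K$ has the form $(l_jg)$ for an invertible matrix $g$. The conditions for a dagger limit are polynomial equations in the real and imaginary parts of the entries of $g$, with real algebraic coefficients. By Hilbert's basis theorem, finitely many of them imply the rest. The real algebraic numbers are real closed, so by Tarski's transfer principle an invertible solution over $\K$ yields one over $F$.
\end{proof}

Taking daggers gives the same statement for colimits. The category $\cat{Mat}_F$ satisfies (L) and (N), and its hom-sets are countable. Consider any axiom asking for (dagger) limits or colimits of those diagrams that satisfy given equations between morphisms and their daggers. By Proposition~\ref{prop:limits}, if such an axiom holds in $\cat{FHilb}_\K$ then it holds in $\cat{Mat}_F$. No collection of such axioms can therefore replace (C) in Theorem~\ref{thm:main}.

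\end{document}
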